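\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CT}{\mathcal{C}_T^d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Law}{\operatorname{Law}}

\title[The optimal tail condition for McKean--Vlasov SDEs]{The optimal tail condition for McKean--Vlasov SDEs with interactions of linear growth}
\author{Claude}
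\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly the initial laws from which every McKean--Vlasov SDE with a measurable, path dependent interaction of linear growth is weakly well posed. The noise is a Brownian or fractional Brownian motion with Hurst index $H\le\frac12$. A finite first moment always gives existence. Uniqueness holds for all such interactions if and only if
\[
\int_1^\infty\frac{dR}{R\,m(R)^{1/(2-2H)}}=\infty,\qquad m(R)=\E\big[\jb{X_0}\min(\jb{X_0},R)\big],
\]
where $\jb{z}=(1+|z|^2)^{1/2}$. This replaces the Gaussian moment assumed in a theorem of Y.~Han, and it admits laws of infinite variance. The criterion is unchanged when a singularity of Krylov--R\"ockner type is added to the interaction, which settles a problem left open by Han. We also exhibit a real analytic, time independent convolution kernel for which uniqueness fails from a law having all moments of order less than two.
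\end{abstract}

\maketitle

\section{Introduction}

We study the McKean--Vlasov SDE
\begin{equation}\label{mkv}
dX_t=\langle\mu,b(t,X,\cdot)\rangle\,dt+dB_t,\qquad \mu=\Law(X),\quad \Law(X_0)=\mu_0,
\end{equation}
on a fixed interval $[0,T]$. Here $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,\frac12]$, and the Brownian case $H=\frac12$ is the main example. The kernel $b(t,x,y)$ is only measurable, and may depend on the paths $x,y\in\CT:=\mathcal C([0,T];\R^d)$ up to time $t$. An external drift $b_0(t,x)$ is regarded as part of $b$. We write $\|x\|_t=\sup_{s\le t}|x_s|$.

For a probability measure $\mu$ on $\CT$, put $\bar b_\mu(t,x)=\langle\mu,b(t,x,\cdot)\rangle$ and let $\Phi(\mu)$ be the law of the solution to
\begin{equation}\label{frozen}
dX_t=\bar b_\mu(t,X)\,dt+dB_t,\qquad\Law(X_0)=\mu_0.
\end{equation}
Solutions of \eqref{mkv} correspond to fixed points of $\Phi$. For bounded $b$, Girsanov's theorem and Pinsker's inequality give a unique fixed point whatever $\mu_0$ is; see \cite{Lac18} for Brownian noise. For unbounded $b$ the tails of $\mu_0$ enter the problem. The purpose of this paper is to find out exactly how heavy they may be.

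\subsubsection{Interactions of linear growth}
Suppose that
\begin{equation}\label{linear}
|b(t,x,y)|\le K(1+\|x\|_t+\|y\|_t).
\end{equation}
Han \cite[Theorem 1.1]{Han} proved that \eqref{mkv} with Brownian noise is weakly well posed if $\int e^{c|z|^2}\mu_0(dz)<\infty$ for some $c>0$. This removed a condition on the oscillation of $b$ in $y$ from a result of Lacker \cite{Lac23}. Earlier, Mishura and Veretennikov \cite{MV} had treated state dependent kernels that grow linearly in $x$, uniformly in $y$.

When the interaction depends on the law through its time marginals, polynomial moments are known to give uniqueness. Manita, Romanov and Shaposhnikov \cite{MRS} and Mehri and Stannat \cite{MS} obtained general criteria in weighted total variation distances. Applied to kernels of linear growth in both variables, these criteria ask for moments of order four and three, respectively. All of these conditions are sufficient ones. We give a condition that is also necessary.

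\subsubsection{Singular drifts}
R\"ockner and Zhang \cite{RZ} solved \eqref{mkv} for kernels dominated by $h_t(x_t-y_t)$, where $h$ satisfies the integrability condition of Krylov and R\"ockner \cite{KR}. See \cite{Zhao,Ren} for singular drifts that are Lipschitz in a weighted variation distance. Han \cite[Theorem 1.3]{Han} added to such a kernel a term bounded by $K(1+|x_t|^\beta)$ with $\beta<1$, uniformly in $y$, under an exponential moment condition. The combination of a singularity with the full growth \eqref{linear} was left open in \cite[Remark 3.5]{Han}. We show that it requires nothing further of the initial law.

\subsubsection{Fractional noise}
For $H<\frac12$, well-posedness under \eqref{linear} and a Gaussian moment is \cite[Theorem 1.4]{Han}. Drifts in Besov spaces of negative order are treated in \cite{GHM,AGRT}; those results concern local irregularity, whereas ours concern growth. We find that the admissible tails depend on $H$, and that a rougher noise tolerates slightly heavier ones.

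\subsection{List of main results}

The facts we use about Girsanov transforms and relative entropy are collected in Appendix \ref{app}. Let $\mathcal P_1$ be the set of probability measures on $\CT$ that integrate $\|x\|_T$, and let $\mu[t]$ be the restriction of $\mu$ to paths on $[0,t]$. Fix exponents $p,q\in[2,\infty)$ such that
\begin{equation}\label{pq}
\chi:=1-\frac2q-\frac{2Hd}{p}>0,
\end{equation}
and denote by $\|\cdot\|_{p,q}$ the norm of $L^q([0,T];L^p(\R^d))$. For $H=\frac12$, \eqref{pq} is the condition $\frac dp+\frac2q<1$ of \cite{KR}. For $H<\frac12$ it is the condition used in \cite{Le}.

A \emph{weak solution} of \eqref{frozen} is a continuous adapted process $X$, on a filtered space carrying an $(\cF_t)$-fractional Brownian motion $B$, which satisfies the equation and
\begin{equation}\label{class}
\int_0^T|\bar b_\mu(t,X)|^2dt<\infty\quad\text{a.s.}
\end{equation}
It is a weak solution of \eqref{mkv} if in addition $\Law(X)=\mu\in\mathcal P_1$. Condition \eqref{class} is automatic under \eqref{linear}. We set $\bar b_\mu=0$ where the integral defining it does not converge absolutely. Uniqueness always means uniqueness in law.

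Put $\jb{z}=(1+|z|^2)^{1/2}$ and
\[
M=\int_{\R^d}\jb{z}\,\mu_0(dz),\qquad m(R)=\int_{\R^d}\jb{z}\min(\jb{z},R)\,\mu_0(dz),\quad R\ge1.
\]

\subsubsection{The criterion}

\begin{theorem}\label{main}
Let $H\in(0,\frac12]$ and assume the following.
\begin{itemize}
\item The kernel $b$ is progressively measurable, and for some $K>0$ and some Borel function $h\ge0$ with $\|h\|_{p,q}<\infty$,
\begin{equation}\label{envelope}
|b(t,x,y)|\le\Gamma(t,x,y):=K(1+\|x\|_t+\|y\|_t)+h_t(x_t-y_t).
\end{equation}
\item The initial law has a finite first moment, that is, $M<\infty$.
\end{itemize}
Then:
\begin{enumerate}
\item[(i)] Equation \eqref{mkv} has a weak solution.
\item[(ii)] The solution is unique if
\begin{equation}\label{test}
\int_1^\infty\frac{dR}{R\,m(R)^{1/(2-2H)}}=\infty.
\end{equation}
\end{enumerate}
(See Sections \ref{sec:exist} and \ref{sec:unique} for the proof.)
\end{theorem}

Condition \eqref{test} is necessary for each individual initial law, even without singularities or path dependence.

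\begin{theorem}\label{converse}
Let $d\ge1$, $T>0$ and $H\in(0,\frac12]$. Let $\mu_0$ be any law with $M<\infty$ for which \eqref{test} fails. Then there is a Borel kernel $b:[0,T]\times\R^d\times\R^d\to\R^d$ such that
\begin{itemize}
\item $|b(t,x,y)|\le K(1+|x|+|y|)$ for some $K$, and $b(t,\cdot,\cdot)$ is locally Lipschitz for every $t$;
\item the equation $dX_t=\langle\mu_t,b(t,X_t,\cdot)\rangle dt+dB_t$, $\mu_t=\Law(X_t)$, has two strong solutions starting from $\mu_0$, whose laws belong to $\mathcal P_1$ and are different.
\end{itemize}
(See Section \ref{sec:converse} for the proof.)
\end{theorem}

\begin{corollary}\label{tails}
Let $M<\infty$. Equation \eqref{mkv} is well posed for every kernel satisfying \eqref{linear} if and only if \eqref{test} holds, and the same is true with \eqref{envelope} in place of \eqref{linear}. Condition \eqref{test} holds whenever $\mu_0(|z|>R)=O(R^{-2})$. If
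\[
\mu_0(|z|>R)\asymp R^{-2}(\log R)^\gamma\qquad(R\to\infty),
\]
then it holds exactly when $\gamma\le1-2H$.
\end{corollary}

\begin{proof}
The first assertion combines the two theorems. For the others, write
\[
m(R)=\int_0^R2r\,\mu_0(\jb{z}>r)\,dr+R\int_R^\infty\mu_0(\jb{z}>r)\,dr.
\]
A tail $O(R^{-2})$ gives $m(R)=O(\log R)$, which covers $\gamma\le0$. For $\gamma>0$ we get $m(R)\asymp(\log R)^{\gamma+1}$, and \eqref{test} becomes $\gamma+1\le2-2H$.
\end{proof}

\subsubsection{Nonlinear dependence on the measure}
The method of \cite{Han} is confined to drifts that are linear in $\mu$ when the growth is as in \eqref{linear}; see Remark 1.11 there. Under \eqref{test} this restriction can be dropped.

\begin{theorem}\label{nonlinear}
Assume $M<\infty$ and \eqref{test}. Let $(\bar b_\mu)_{\mu\in\mathcal P_1}$ be any family of progressively measurable drifts such that, with $\Gamma$ as in \eqref{envelope},
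\begin{equation}\label{GL}
\begin{aligned}
|\bar b_\mu(t,x)|&\le\langle\mu,\Gamma(t,x,\cdot)\rangle,\\
|\bar b_\mu(t,x)-\bar b_\nu(t,x)|&\le\big\langle|\mu[t]-\nu[t]|,\Gamma(t,x,\cdot)\big\rangle\quad\text{if }\langle\mu+\nu,\Gamma(t,x,\cdot)\rangle<\infty.
\end{aligned}
\end{equation}
Then the equation $dX_t=\bar b_\mu(t,X)dt+dB_t$, $\mu=\Law(X)$, has a unique weak solution starting from $\mu_0$. (See Section \ref{sec:unique} for the proof.)
\end{theorem}

\subsubsection{A convolution kernel}
The kernel in Theorem \ref{converse} depends on time and is built from $\mu_0$. For slightly heavier tails one explicit kernel suffices. It describes a noisy Kuramoto model \cite{Kur} whose coupling grows with distance.

\begin{theorem}\label{kuramoto}
Let $d=2$, $H=\frac12$, and consider the state dependent kernel
\[
b(x,y)=\big(0,\,-\jb{x^1-y^1}\sin(x^2-y^2)\big),\qquad x=(x^1,x^2),\ y=(y^1,y^2).
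\]
Let $\lambda$ be a law on $\R$ with finite first moment, whose function $m$ satisfies
\[
\int_1^\infty \frac{dR}{R\sqrt{m(R)}}<\infty.
\]
Then \eqref{mkv} has two strong solutions starting from $\lambda\otimes\operatorname{Unif}[-\pi,\pi]$ whose marginals differ at every positive time. (See Section \ref{sec:kuramoto} for the proof.)
\end{theorem}

One may take $\lambda(|z|>R)\asymp R^{-2}(\log R)^2$, so that all moments of order less than two are finite.

\subsection{A list of remarks}

\begin{remark}[Where the criterion comes from]
Here is an informal explanation. The Gaussian moment in \cite{Han,Lac23} comes from applying a weighted Pinsker inequality to the whole law. We compute the entropy separately for each starting point, and truncate before averaging. We also keep track of two distances: the total variation $D_0$, and the total variation $D_1$ with a linear weight.

Two drifts differ by about $\jb{x}D_0+D_1$. During a time $\tau$ this increases $D_0$ by about $\tau^{1-H}D_1$, and $D_1$ by about $\tau^{1-H}m(R)D_0$. Here $R$ is the radius beyond which the truncation is active. A discrepancy therefore needs a time of order $m(R)^{-1/(2-2H)}$ to double. Condition \eqref{test} says that these times have an infinite sum over dyadic $R$. It is a condition of Osgood type, imposed on the initial law.
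\end{remark}

\begin{remark}[Other sources of non-uniqueness]
Scheutzow \cite{Sch} gave counterexamples with locally Lipschitz coefficients and no noise, and further examples are in \cite{MRS}. Recent examples use a H\"older diffusion coefficient \cite{BNP} or a heavy-tailed stable noise with a law dependent coefficient \cite{ElJ}. In Theorems \ref{converse} and \ref{kuramoto} the noise is additive, Gaussian and nondegenerate.
\end{remark}

\begin{remark}[Borrowed tools]
Comparing frozen equations through Girsanov's theorem and entropy follows \cite{Lac18,Lac23,Han}, and weighted variation distances are used in \cite{MRS,MS}. The existence proof is a fixed point argument on Girsanov densities, in the spirit of \cite{CL}. The singular term is handled by combining Khasminskii's estimate, as in \cite{KR,Le}, with the Donsker--Varadhan inequality. See \cite{Cat} for related uses of path space entropy with singular drifts.
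\end{remark}

\section{The equation with a frozen measure}\label{sec:frozen}

In this section we assume only $M<\infty$ and \eqref{GL}, which follows from \eqref{envelope} when $\bar b_\mu$ comes from a kernel. In Sections \ref{sec:frozen}--\ref{sec:unique}, constants depend only on $d,H,T,K,p,q,\|h\|_{p,q}$ and $M$.

\subsection{A Krylov estimate that is linear in the energy of the drift}
For a process $u$ and $\tau,t\in(0,T]$, define
\[
[u]_{\tau,t}^2=\sup\Big\{\E\int_I|u_r|^2dr:\ I\subset[0,t]\text{ an interval},\ |I|\le\tau\Big\}.
\]
Processes are extended by zero to negative times. By \eqref{Kbound}, the Girsanov operator $\cK$ satisfies $|\cK u|\le\varpi*|u|$ for a measure $\varpi$ on $[0,\infty)$. With $A=\varpi([0,T])$, Minkowski's inequality gives
\begin{equation}\label{young}
[\cK u]_{\tau,t}\le[\varpi*|u|]_{\tau,t}\le A[u]_{\tau,t}.
\end{equation}

\begin{lemma}\label{krylov}
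Let $X_t=z+\int_0^tu_rdr+B_t$, where $u$ is progressively measurable and $\E\int_0^T|u_r|^2dr<\infty$. If $\|g\|_{p,q}\le1+\|h\|_{p,q}$, then
\[
[g(\cdot,X_\cdot)]_{\tau,t}^2\le\tfrac16[u]_{\tau,t}^2+C\tau^\chi.
\]
\end{lemma}

\begin{proof}
We may assume that $\int_0^T|u|^2$ is bounded. Indeed, if $u$ is switched off when $\int_0^\cdot|u|^2$ reaches $n$, the resulting process almost surely equals $X$ for large $n$, and Fatou's lemma applies.

Fix $I=[s,s']\subset[0,t]$ with $|I|\le\tau$. By Girsanov's theorem there is $\widetilde\PP\sim\PP$ under which $\widetilde W=W+\int_0^\cdot1_I\cK u\,dr$ is a Brownian motion. By \eqref{young},
\[
\cH(\PP\mid\widetilde\PP)=\frac12\E\int_I|\cK u|^2dr\le\frac{A^2}2[u]_{\tau,t}^2.
\]
For $r\in I$, \eqref{shift} gives
\[
X_r=z+\int_0^sK_H(r,v)\,\cK u(v)\,dv+\int_0^rK_H(r,v)\,d\widetilde W_v,
\]
and the first integral is $\cF_s$-measurable. Let $s\le a<r\le s'$. Under $\widetilde\PP$ and given $\cF_a$, the variable $X_r$ is therefore Gaussian, with covariance at least $c(r-a)^{2H}\mathrm{Id}$ by \eqref{lnd}. H\"older's inequality in space and then in time yields, for $[a,a']\subset I$,
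\[
\widetilde\E\Big[\int_a^{a'}|g(r,X_r)|^2dr\,\Big|\,\cF_a\Big]\le C\int_a^{a'}(r-a)^{-2Hd/p}\|g(r,\cdot)\|_{L^p}^2dr\le C(a'-a)^\chi.
\]
Put $F=3A^2\int_I|g(r,X_r)|^2dr$. For small $\tau$, Khasminskii's lemma gives $\log\widetilde\E e^F\le C\tau^\chi$. Cutting $I$ into a bounded number of short intervals extends this to all $\tau\le T$. By \eqref{DV},
\[
\E F\le\frac{A^2}2[u]_{\tau,t}^2+C\tau^\chi.
\]
It remains to divide by $3A^2$.
\end{proof}

\subsection{Estimates conditional on the starting point}
Let $Q_z$ be the law of $z+B$, and let $Q=\int Q_z\,\mu_0(dz)$. For $\mu\in\mathcal P_1$ put
\[
a_\mu(t)=\int(1+\|y\|_t)\,\mu(dy),\qquad f_\mu(t,z)=\int h_t(z-y_t)\,\mu(dy).
\]
By \eqref{GL} and Minkowski's inequality,
\begin{equation}\label{driftbound}
|\bar b_\mu(t,x)|\le K\|x\|_t+Ka_\mu(t)+f_\mu(t,x_t),\qquad\|f_\mu\|_{p,q}\le\|h\|_{p,q}.
\end{equation}
In particular, the proviso in \eqref{GL} holds $dt\otimes Q_z$-almost everywhere.

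\begin{proposition}\label{frozenprop}
Let $\mu\in\mathcal P_1$. For each $z\in\R^d$, the SDE in \eqref{frozen} has a unique weak solution starting from $z$, and its law $P_z^\mu$ is equivalent to $Q_z$. The unique solution starting from $\mu_0$ has law $\Phi(\mu)=\int P_z^\mu\,\mu_0(dz)$. Moreover,
\begin{equation}\label{moment}
\E_z^\mu\Big[(1+\|X\|_t)^2+\int_0^t|\bar b_\mu(s,X)|^2ds\Big]\le C\Big(\jb{z}^2+\int_0^ta_\mu(s)^2ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
Existence. We work on $(\CT,Q_z)$, with the canonical process $X$ and the Brownian motion $W$ associated with $X-X_0$. Let $\beta_t=\bar b_\mu(t,X)$. By \eqref{driftbound} and Lemma \ref{krylov} with $u=0$, the sets $G_n=\{\int_0^T|\beta|^2<n\}$ increase to a set of full measure. Define
\[
Z=\exp\Big(\int_0^T\cK\beta\cdot dW-\frac12\int_0^T|\cK\beta|^2dt\Big)>0.
\]
We use a Borel version of $Z$ valid for all $z$ at once \cite{SY}.

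Let $\beta^n$ be $\beta$ switched off when $\int_0^\cdot|\beta|^2$ reaches $n$. The corresponding exponential defines a probability measure $P^n$, which agrees with $ZQ_z$ on $G_n$. Under $P^n$, the process $X$ has drift $\beta^n$. Put $v(t)=\E^n\int_0^t|\beta^n|^2\le n$. Then
\[
\E^n\|X\|_t^2\le C\big(\jb{z}^2+v(t)\big).
\]
By \eqref{driftbound} and Lemma \ref{krylov} with $\tau=t$,
\[
v(t)\le3K^2\int_0^t\big(\E^n\|X\|_s^2+a_\mu(s)^2\big)ds+\tfrac12v(t)+C.
\]
Gronwall's lemma gives \eqref{moment} for $P^n$ and $\beta^n$, uniformly in $n$. Hence $P^n(G_n^c)\le v(T)/n\to0$, and $P_z^\mu:=ZQ_z$ is a probability measure. It solves the SDE by Girsanov's theorem. Monotone convergence along $G_n$ gives \eqref{moment}. Likewise $ZQ$ is a solution starting from $\mu_0$.

Uniqueness. Let $X$ be any weak solution starting from $\mu_0$; the case of a point mass is included. Let $X^n$ be the process obtained by switching off its drift as above. Then $\{X^n\in G_n\}=\{X\in G_n\}$, and $X^n=X$ on this event. Girsanov's theorem provides a measure $\widetilde\PP$ under which $X^n$ has law $Q$, with $d\PP/d\widetilde\PP=Z(X^n)$ on $\{X^n\in G_n\}$. Thus $\Law(X)$ and $ZQ$ agree on $G_n$. Let $n\to\infty$ and use \eqref{class}.
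\end{proof}

Take square roots in \eqref{moment} before integrating in $z$. This uses only the first moment of $\mu_0$, and gives
\[
a_{\Phi(\mu)}(t)^2\le C_1+C_1\int_0^ta_\mu(s)^2ds
\]
for some $C_1\ge1$. Consequently the convex set
\[
\cM=\{\mu\in\mathcal P_1:\ a_\mu(t)^2\le C_1e^{C_1t}\text{ for all }t\le T\}
\]
is mapped into itself by $\Phi$. It contains the point mass at the zero path. By Gronwall's lemma it also contains every fixed point of $\Phi$.

\begin{lemma}\label{uniform}
For $\mu\in\cM$ and $z\in\R^d$ we have
\begin{equation}\label{momentM}
\E_z^\mu(1+\|X\|_T)^2+\cH(P_z^\mu\mid Q_z)\le C\jb{z}^2.
\end{equation}
Under $P_z^\mu$, every Borel function $g$ satisfies
\begin{equation}\label{krylovM}
[g(\cdot,X_\cdot)]_{\tau,T}^2\le C\|g\|_{p,q}^2\big(\tau\jb{z}^2+\tau^\chi\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_t=\bar b_\mu(t,X)$. The entropy equals $\frac12\E_z^\mu\int_0^T|\cK\beta|^2$, so \eqref{momentM} follows from \eqref{moment} and \eqref{young}. By \eqref{driftbound} and Lemma \ref{krylov},
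\[
[\beta]_{\tau,T}^2\le C\tau\jb{z}^2+\tfrac12[\beta]_{\tau,T}^2+C\tau^\chi.
\]
The left side is finite, so $[\beta]_{\tau,T}^2\le C(\tau\jb{z}^2+\tau^\chi)$. Applying Lemma \ref{krylov} to $g/\|g\|_{p,q}$ gives \eqref{krylovM}.
\end{proof}

\subsection{Comparison of two frozen equations}
For $\mu,\nu\in\cM$ and $i=0,1$, define
\begin{align*}
D_i(t;\mu,\nu)&=\int(1+\|y\|_t)^i\,|\mu[t]-\nu[t]|(dy),\\
e_z(t;\mu,\nu)&=\Big(\E_z^\mu\int_0^t(\varpi*u)(r)^2dr\Big)^{1/2},\qquad u_r=|\bar b_\mu(r,X)-\bar b_\nu(r,X)|.
\end{align*}
By \eqref{young}, \eqref{driftbound} and Lemma \ref{uniform},
\begin{equation}\label{efinite}
e_z(T;\mu,\nu)\le C\jb{z}.
\end{equation}
The stochastic integral in $\log(dP_z^\mu/dP_z^\nu)$ is thus a true martingale under $P_z^\mu$, and
\[
\cH(P_z^\mu[t]\mid P_z^\nu[t])=\frac12\E_z^\mu\int_0^t|\cK(\bar b_\mu-\bar b_\nu)|^2dr\le\frac12e_z(t;\mu,\nu)^2.
\]
Now apply \eqref{hellinger} and \eqref{momentM} for each $z$, and then integrate in $z$. We obtain
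\begin{equation}\label{compare}
D_i(t;\Phi(\mu),\Phi(\nu))\le C\int\jb{z}^i\min\{1,e_z(t;\mu,\nu)\}\,\mu_0(dz),\qquad i=0,1.
\end{equation}

\section{Existence, proof of Theorem \ref{main}(i)}\label{sec:exist}

\begin{proof}
Let $V(x)=1+\|x\|_T$, so that $VQ$ is a finite measure. We identify a measure $\nu\ll Q$ with its density. The distance in $L^1(VQ)$ is then $D_1(T;\cdot,\cdot)$. Let $\mathcal D$ be the closed convex hull of $\Phi(\cM)$ in this space. We have $\mathcal D\subset\cM$, and hence $\Phi(\mathcal D)\subset\mathcal D$.

Step 1. We show that $\mathcal D$ is weakly compact. For a Borel set $G$ and $\mu\in\cM$, the Cauchy--Schwarz inequality, \eqref{momentM} and \eqref{sets} give
\[
\int_GV\,d\Phi(\mu)\le C\int\jb{z}\min\Big\{1,\frac{\jb{z}^2}{\log(1+1/Q_z(G))}\Big\}^{1/2}\mu_0(dz).
\]
If $(VQ)(G_k)\to0$, then $Q_z(G_k)\to0$ in $\mu_0$-measure, and the right side tends to zero by dominated convergence. So $\Phi(\cM)$ is uniformly integrable, and so is $\mathcal D$. Since $\mathcal D$ is closed and convex, the Dunford--Pettis theorem proves the claim.

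Step 2. Let $\mu^k\to\mu$ weakly in $\mathcal D$. This means that $\langle\mu^k,\varphi\rangle\to\langle\mu,\varphi\rangle$ for every Borel $\varphi$ with $\varphi/V$ bounded. We show that $\Phi(\mu^k)\to\Phi(\mu)$ in norm.

Let $\Gamma_N$ be defined as $\Gamma$, with $h\wedge N$ in place of $h$, and put $b^N=b\,\Gamma_N/\Gamma$. Then $|b^N|\le\Gamma_N$ and $|b-b^N|\le(h_t(x_t-y_t)-N)_+$. Hence, $dt\otimes P_z^\mu$-almost everywhere,
\[
|\bar b_{\mu^k}-\bar b_\mu|(t,x)\le|\langle\mu^k-\mu,b^N(t,x,\cdot)\rangle|+g_{k,N}(t,x_t),
\]
where $\|g_{k,N}\|_{p,q}\le2\|(h-N)_+\|_{p,q}$. The first term tends to zero pointwise and is at most $C(N+V(x))$. By \eqref{young} and Lemma \ref{uniform},
\[
\limsup_{k\to\infty}e_z(T;\mu,\mu^k)\le C\jb{z}\,\|(h-N)_+\|_{p,q}.
\]
Letting $N\to\infty$ shows that $e_z(T;\mu,\mu^k)\to0$ for every $z$. The claim follows from \eqref{compare} and dominated convergence.

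Step 3. By Step 2, $\Phi$ is norm continuous on $\mathcal D$. By both steps and the Eberlein--\v Smulian theorem, $\Phi(\mathcal D)$ is relatively compact in norm. Schauder's theorem gives a fixed point.
\end{proof}

\section{Uniqueness, proof of Theorems \ref{main}(ii) and \ref{nonlinear}}\label{sec:unique}

Put $\rho_n=m(16^n)^{1/2}$ for $n\ge0$. The function $m$ is nondecreasing and $m(R)/R$ is nonincreasing, so
\begin{equation}\label{rho}
1\le\rho_n\le\rho_{n+1}\le4\rho_n.
\end{equation}
Dominated convergence gives $16^{-n}\rho_n^2\to0$. Condition \eqref{test} is equivalent to
\begin{equation}\label{series}
\sum_{n\ge0}\rho_n^{-1/(1-H)}=\infty.
\end{equation}
At the scale $16^{-n}$ we measure the difference between two drifts by
\[
F_n(t;\mu,\nu)=\sup_{z\in\R^d}\frac{e_z(t;\mu,\nu)}{\jb{z}+\rho_n},\qquad\mu,\nu\in\cM.
\]
These quantities are uniformly bounded, by \eqref{efinite}.

\subsection{The estimate at one scale}

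\begin{proposition}\label{onescale}
Assume \eqref{GL}. Let $\mu,\nu\in\cM$, and write $\mu'=\Phi(\mu)$, $\nu'=\Phi(\nu)$ and $G=\max\{F_n(t;\mu,\nu),16^{-n}\}$. Then
\begin{equation}\label{Dbound}
D_0(t;\mu',\nu')\le C\rho_nG,\qquad D_1(t;\mu',\nu')\le C\rho_n^2G.
\end{equation}
Moreover, there is a constant $c_*>0$ such that, whenever $0\le t-s\le c_*\rho_n^{-1/(1-H)}$,
\begin{equation}\label{recursion}
F_n(t;\mu',\nu')\le2F_n(s;\mu',\nu')+\tfrac12G.
\end{equation}
\end{proposition}

\begin{proof}
Step 1. Since $1/G\le16^n$,
\[
\min\{1,e_z(t;\mu,\nu)\}\le\min\{1,G\jb{z}\}+G\rho_n\le G\big(\min\{\jb{z},16^n\}+\rho_n\big).
\]
By \eqref{compare}, the two distances in \eqref{Dbound} are at most $CG(M+\rho_n)$ and $CG(\rho_n^2+M\rho_n)$. This proves \eqref{Dbound}.

Step 2. In the rest of the proof $u$, $e_z$, $D_i$ and $F_n$ refer to the pair $(\mu',\nu')$, and expectations are taken under $P_z^{\mu'}$. Let $\tau=t-s>0$. By \eqref{GL}, almost everywhere on $\{r\le t\}$,
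\[
u_r\le K\|X\|_TD_0(t)+KD_1(t)+g(r,X_r),
\]
where $g(r,\cdot)=1_{\{r\le t\}}\int h_r(\cdot-y_r)\,|\mu'[t]-\nu'[t]|(dy)$. We have $\|g\|_{p,q}\le\|h\|_{p,q}D_0(t)$, so Lemma \ref{uniform} gives
\begin{equation}\label{ubound}
[u]_{\tau,t}\le C\tau^{1/2}\big(\jb{z}D_0(t)+D_1(t)\big)+C\tau^{\chi/2}D_0(t).
\end{equation}

On $(0,\infty)$ the measure $\varpi$ has a nonincreasing density. Therefore
\[
(\varpi*u)(r)\le\int_{[0,\tau]}u_{r-v}\,\varpi(dv)+(\varpi*u)(r-\tau).
\]
Take $L^2$ norms over the sample point and over $r\in[s,t]$. The two terms on the right contribute at most $C\tau^{1/2-H}[u]_{\tau,t}$ and $e_z(s)$. Adding the contribution of $[0,s]$ and using \eqref{ubound}, we find
\begin{equation}\label{increment}
e_z(t)\le2e_z(s)+C\tau^{1-H}\big(\jb{z}D_0(t)+D_1(t)\big)+C\tau^{\chi/2}D_0(t).
\end{equation}

Step 3. By \eqref{Dbound},
\[
\jb{z}D_0(t)+D_1(t)\le C\rho_nG(\jb{z}+\rho_n),\qquad D_0(t)\le CG(\jb{z}+\rho_n).
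\]
Thus \eqref{increment} yields $F_n(t)\le2F_n(s)+C(\tau^{1-H}\rho_n+\tau^{\chi/2})G$. Choose $c_*$ so that $C(c_*^{1-H}+c_*^{\chi/2})\le\frac12$.
\end{proof}

\subsection{Iteration over the scales}

\begin{lemma}\label{iteration}
Assume \eqref{series}. Let $F_n:[0,T]\to[0,\infty)$, $n\ge0$, satisfy $F_n(0)=0$, $F_n\le4F_{n+1}$, and
\[
F_n(t)\le2F_n(s)+\tfrac12\max\{F_n(t),16^{-n}\}\qquad\text{for }0\le t-s\le c_*\rho_n^{-1/(1-H)}.
\]
Then $F_n(T)\le16^{-n}$ for every $n$.
\end{lemma}

\begin{proof}
Fix $n$. For $N\ge n$, put $s_{N+1}=0$ and $s_j=\min\{T,s_{j+1}+c_*\rho_j^{-1/(1-H)}\}$ for $n\le j\le N$. By \eqref{series} we can choose $N$ so that $s_n=T$.

We prove $F_j(s_j)\le16^{-j}$ by downward induction. This is clear for $j=N+1$. If it holds for $j+1$, then $F_j(s_{j+1})\le\frac14 16^{-j}$, and so
\[
F_j(s_j)\le\tfrac12 16^{-j}+\tfrac12\max\{F_j(s_j),16^{-j}\}.
\]
Since $F_j(s_j)$ is finite, it is at most $16^{-j}$.
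\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(ii) and \ref{nonlinear}]
Uniqueness. Let $\mu,\nu$ be the laws of two solutions. By Proposition \ref{frozenprop} they are fixed points of $\Phi$, and hence lie in $\cM$. By \eqref{rho} and \eqref{recursion}, Lemma \ref{iteration} applies to $F_n(\cdot;\mu,\nu)$. Then \eqref{Dbound} gives $D_1(T;\mu,\nu)\le C16^{-n}\rho_n^2$ for every $n$. Therefore $\mu=\nu$.

Existence in Theorem \ref{nonlinear}. Take any $\mu^1\in\cM$ and put $\mu^{k+1}=\Phi(\mu^k)$. Passing to upper limits in \eqref{recursion}, we see that Lemma \ref{iteration} applies to $\limsup_{k,l\to\infty}F_n(\cdot;\mu^k,\mu^l)$. By \eqref{Dbound},
\[
\limsup_{k,l\to\infty}D_1(T;\mu^k,\mu^l)\le C16^{-n}\rho_n^2\qquad\text{for every }n.
\]
Thus $\mu^k$ converges in $D_1(T;\cdot,\cdot)$ to some $\mu\in\cM$. The derivation of \eqref{increment} is valid for any pair in $\cM$. With $s=0$ it gives $e_z(T;\mu,\mu^k)\le C\jb{z}D_1(T;\mu,\mu^k)\to0$. By \eqref{compare}, $\Phi(\mu^k)\to\Phi(\mu)$, and so $\Phi(\mu)=\mu$.
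\end{proof}

\section{Necessity of the criterion, proof of Theorem \ref{converse}}\label{sec:converse}

The first solution will be $Y=X_0+B$. The second will have a small oscillating drift. We show that two test functions detect this drift at every time at which it acts, and we build the kernel from them. In this section constants depend only on $d,H,T$ and $M$.

\subsection{The second solution}
By assumption the numbers $\tau_n=\rho_n^{-1/(1-H)}$ are summable. In particular $\rho_n\to\infty$. Put
\[
t_*=T/2,\qquad t_n=t_*+\sum_{j\ge n}\tau_j,\qquad I_n=(t_{n+1},t_n].
\]
Let $k_n$ be the power of two in $[\tau_n^{-H},2\tau_n^{-H})$. Then $k_n\to\infty$, and by \eqref{rho},
\begin{equation}\label{scales}
\tau_{n+1}\le\tau_n\le16\tau_{n+1},\qquad1\le k_n\tau_n\rho_n\le2,\qquad1\le k_n\le2\rho_n\le C4^n.
\end{equation}
Define
\begin{equation}\label{wn}
\varepsilon_n=2^{-13n},\qquad w_n(z)=\min\{\jb{z},16^n\}+\rho_n.
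\end{equation}
The function $w_n$ is $1$-Lipschitz and bounded by $C16^n$. For $i=0,1$,
\begin{equation}\label{wmoments}
\rho_n^{1+i}\le\E\big[\jb{X_0}^iw_n(X_0)\big]\le C\rho_n^{1+i}.
\end{equation}

Let $N$ be so large that $(t_N-t_*)^H\le t_*^H/4$, which implies $t_N<T$. It will be increased below, and no constant depends on it. Write $z^1$ for the first coordinate of $z$ and $\mathbf e$ for the first basis vector. Set
\[
\beta(t,z)=\sum_{n\ge N}1_{I_n}(t)\,\varepsilon_nw_n(z)\cos(k_nz^1).
\]
For $t\le t_n$, the function $\beta(t,\cdot)$ is bounded by $C2^{4n}\varepsilon_n$ and has Lipschitz constant at most $C2^{6n}\varepsilon_n$. Hence the equation
\[
X_t=Y_t+\Delta_t\mathbf e,\qquad\Delta_t=\int_0^t\beta(s,X_s)\,ds,
\]
has a unique strong solution. For $t\le t_n$,
\begin{equation}\label{Delta}
|\Delta_t|\le C2^{4n}\varepsilon_n,\qquad\Big|\Delta_t-\int_0^t\beta(s,Y_s)\,ds\Big|\le C2^{10n}\varepsilon_n^2.
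\end{equation}

\subsection{Detecting the drift}
For $i=0,1$ and $t\in I_n$, define
\[
\phi_{n,i}(z)=\jb{z}^i\sin(k_{n+1}z^1),\qquad S_i(t)=\E\phi_{n,i}(X_t)-\E\phi_{n,i}(Y_t).
\]

\begin{lemma}\label{signal}
There is $c>0$ such that, if $N$ is large enough,
\[
S_i(t)\ge c\,\varepsilon_n\rho_n^i\qquad\text{for all }n\ge N,\ t\in I_n,\ i=0,1.
\]
\end{lemma}

\begin{proof}
Fix $n$, $t$ and $i$, and write $k=k_{n+1}$ and $\phi=\phi_{n,i}$.

Step 1. We linearize. We have $|\partial_1\phi|\le Ck\jb{z}$ and $|\partial_1^2\phi|\le Ck^2\jb{z}$. By Taylor's formula, \eqref{scales} and \eqref{Delta},
\begin{equation}\label{linearize}
\Big|S_i(t)-\int_{t_*}^t\E\big[\partial_1\phi(Y_t)\beta(s,Y_s)\big]ds\Big|\le C2^{12n}\varepsilon_n^2=C2^{-n}\varepsilon_n.
\end{equation}

Step 2. We freeze the weights at $X_0$. Let $s\le t$ belong to $I_j$, so that $j\ge n$. We claim that
\begin{equation}\label{freeze}
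\E\big|\partial_1\phi(Y_t)w_j(Y_s)-k\jb{X_0}^iw_j(X_0)\cos(kY_t^1)\big|\le Ck\rho_j^i.
\end{equation}
For $i=0$ the integrand is at most $k|B_s|$. For $i=1$ it is at most
\[
w_j(Y_s)+k|B_t|w_j(Y_s)+k\jb{X_0}|B_s|.
\]
Since $w_j(Y_s)\le w_j(X_0)+|B_s|$ and $B$ is independent of $X_0$, \eqref{wmoments} gives \eqref{freeze}.

Step 3. We compute the oscillating factor. Since $B$ is centered Gaussian,
\[
\E\big[\cos(kY_t^1)\cos(k_jY_s^1)\,\big|\,X_0\big]=\frac12\sum_\pm\cos\big((k\pm k_j)X_0^1\big)\,e^{-\sigma_\pm^2/2},
\]
where $\sigma_\pm=\|kB_t^1\pm k_jB_s^1\|_{L^2}$. If $k\pm k_j\ne0$, then $|k\pm k_j|\ge k/2$, because both frequencies are powers of two. In that case
\[
\sigma_\pm\ge|k\pm k_j|s^H-k(t-s)^H\ge kt_*^H/4.
\]
If $k_j=k$, the term with the minus sign equals $\frac12\exp(-k^2(t-s)^{2H}/2)$, which is positive. If moreover $j=n+1$, then $t-s\le17\tau_{n+1}$, and this term is at least $c_0:=\frac12e^{-34}$.

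Combining these facts with \eqref{wmoments} and \eqref{freeze}, we get
\[
\E\big[\partial_1\phi(Y_t)\beta(s,Y_s)\big]\ge k\varepsilon_j\rho_j^{1+i}\big(c_01_{\{j=n+1\}}-\delta_n\big),
\]
where $\delta_n=C\rho_n^{-1}+C\exp(-k_{n+1}^2t_*^{2H}/32)$ tends to zero.

Step 4. We integrate in $s$. The whole of $I_{n+1}$ lies before $t$. By \eqref{rho} and \eqref{scales},
\[
k\tau_{n+1}\varepsilon_{n+1}\rho_{n+1}^{1+i}\ge2^{-13}\varepsilon_n\rho_n^i,
\]
while
\[
\sum_{j\ge n}k\tau_j\varepsilon_j\rho_j^{1+i}\le k\tau_n\varepsilon_n\rho_n^{1+i}\sum_{l\ge0}2^{-9l}\le C\varepsilon_n\rho_n^i.
\]
Together with \eqref{linearize}, this gives
\[
S_i(t)\ge\varepsilon_n\rho_n^i\big(2^{-13}c_0-C\delta_n-C2^{-n}\big).
\]
The bracket is at least $2^{-14}c_0$ for all $n\ge N$, once $N$ is large.
\end{proof}

\subsection{The kernel}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix $N$ as in Lemma \ref{signal}. For $t\in I_n$ with $n\ge N$, put
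\[
\psi_i(t,y)=\frac{\phi_{n,i}(y)-\E\phi_{n,i}(Y_t)}{S_i(t)}
\]
and
\[
b(t,x,y)=\varepsilon_n\cos(k_nx^1)\Big(\min\{\jb{x},16^n\}\,\psi_0(t,y)+\rho_n\psi_1(t,y)\Big)\mathbf e.
\]
Set $b=0$ at all other times. This kernel is Borel, and locally Lipschitz in $(x,y)$ for each $t$. By Lemma \ref{signal},
\[
|b(t,x,y)|\le c^{-1}\big(2\jb{x}+\jb{y}+\E\jb{Y_t}\big),
\]
so it has linear growth. By construction $\E\psi_i(t,Y_t)=0$ and $\E\psi_i(t,X_t)=1$. Therefore, for all $t$ and $x$,
\[
\langle\Law(Y_t),b(t,x,\cdot)\rangle=0,\qquad\langle\Law(X_t),b(t,x,\cdot)\rangle=\beta(t,x)\mathbf e.
\]
Thus both $Y$ and $X$ solve the McKean--Vlasov SDE. Their laws lie in $\mathcal P_1$ because $\beta$ is bounded. They are different because $S_0(t)>0$ on $I_N$.
\end{proof}

\section{A convolution kernel, proof of Theorem \ref{kuramoto}}\label{sec:kuramoto}

\begin{proof}
Write $X=(\xi,\theta)$, so that $\xi_t=\xi_0+B_t^1$. In this proof $M$, $\rho_n$ and $w_n$ are computed from $\lambda$, and $\varepsilon_n$ is as in \eqref{wn}. The hypothesis says that $\sum_n\rho_n^{-1}<\infty$.

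Step 1. We reduce the problem to a monotone fixed point equation. Consider Borel functions $\kappa$ on $[0,T]\times\R$ with $0\le\kappa(t,z)\le\E\jb{z-\xi_t}$. Let $\theta^\kappa$ be the strong solution of
\[
d\theta_t=-\kappa(t,\xi_t)\sin\theta_t\,dt+dB_t^2
\]
starting from $\theta_0$, and put
\[
\Psi\kappa(t,z)=\E\big[\jb{z-\xi_t}\cos\theta_t^\kappa\big].
\]
The symmetry $(\theta_0,B^2)\mapsto-(\theta_0,B^2)$ shows that $\E[\sin\theta_t^\kappa\mid\xi]=0$. Expanding the sine in $b$, we see that $(\xi,\theta^\kappa)$ solves \eqref{mkv} whenever $\Psi\kappa=\kappa$. Since $\theta_0+B_t^2$ is uniform modulo $2\pi$, we have $\Psi0=0$. This gives a solution with $\E\cos\theta_t=0$ for all $t$.

Given $\xi$, the process $U=\cos\theta^\kappa$ solves
\begin{equation}\label{U}
dU_t=\Big(\kappa(t,\xi_t)(1-U_t^2)-\frac12U_t\Big)dt+\sqrt{1-U_t^2}\,d\widetilde W_t
\end{equation}
for a Brownian motion $\widetilde W$. On $[-1,1]$ the drift is Lipschitz and the diffusion coefficient is $\frac12$-H\"older. The one-dimensional uniqueness and comparison theorems \cite[Chapter IX, \S3]{RY} show that $\E[U_t\mid\xi]$ is nondecreasing in $\kappa$. Hence $\Psi$ preserves order, and maps our class of functions into itself.

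Step 2. We prove two lower bounds. Suppose that $\kappa\le1/(4T)$. Then $|\theta_s^\kappa-\theta_0-B_s^2|\le\frac14$. Since $\sin^2$ is $1$-Lipschitz, $\E[\sin^2\theta_s^\kappa\mid\xi]\ge\frac14$. It follows from \eqref{U} that
\begin{equation}\label{response}
\E[\cos\theta_t^\kappa\mid\xi]\ge\frac14e^{-T/2}\int_0^t\kappa(s,\xi_s)\,ds.
\end{equation}
Next, there is $c>0$ such that for all $n$, $z$ and $s,t\le T$,
\begin{equation}\label{coupling}
\E\big[\jb{z-\xi_t}w_n(\xi_s)\big]\ge c\rho_n(\jb{z}+\rho_n).
\end{equation}
Indeed, the event $\{\|B^1\|_T\le1\}$ has positive probability and is independent of $\xi_0$. On it, each factor is at least half its value at time zero. So it suffices to bound $J=\E[\jb{z-\xi_0}w_n(\xi_0)]$ from below. First,
\[
J\ge\rho_n\max\{1,\jb{z}-M\}\ge\frac{\rho_n\jb{z}}{1+M}.
\]
Second, $\jb{\xi_0}\le\jb{z-\xi_0}+|z|$ gives $\rho_n^2\le J+M|z|\le CJ$. These two bounds prove \eqref{coupling}.

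Step 3. We construct a subsolution. For $L>0$ put $t_n=L\sum_{j\ge n}\rho_j^{-1}$ and
\[
\underline\kappa(t,z)=\sum_{n\ge N}1_{(t_{n+1},t_n]}(t)\,\varepsilon_nw_n(z).
\]
Here $N$ is so large that $t_N\le T$ and $\underline\kappa\le\min\{1,1/(4T)\}$. Let $t\in(t_{n+1},t_n]$ with $n\ge N$. Keep only the interval $(t_{n+2},t_{n+1}]$ in \eqref{response}, and apply \eqref{coupling}. This gives
\[
\Psi\underline\kappa(t,z)\ge\frac c4e^{-T/2}L\varepsilon_{n+1}(\jb{z}+\rho_{n+1})\ge c'L\,\underline\kappa(t,z),
\]
with $c'>0$ independent of $L$ and $N$. Take $L=1/c'$. Then $\Psi\underline\kappa\ge\underline\kappa$ everywhere.

Step 4. The iterates $\kappa_j=\Psi^j\underline\kappa$ increase to a function $\kappa_*$ in our class. By Gronwall's lemma, $\theta^{\kappa_j}\to\theta^{\kappa_*}$ pathwise. Dominated convergence then gives $\Psi\kappa_*=\kappa_*$. By monotonicity and \eqref{response},
\[
\E\cos\theta_t^{\kappa_*}\ge\E\cos\theta_t^{\underline\kappa}>0\qquad\text{for all }t\in(0,T].
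\]
This is the second solution.
\end{proof}

\section{Conclusion}

For interactions of linear growth, a first moment is enough for existence, and \eqref{test} decides uniqueness for the whole class. Path dependence, a singularity satisfying \eqref{pq}, and nonlinear dependence on the measure as in \eqref{GL} all leave this threshold unchanged.

We have not found the threshold for the smaller class of time independent, state dependent kernels. For Brownian noise and tails of order $R^{-2}(\log R)^\gamma$, such kernels give uniqueness when $\gamma\le0$ by Corollary \ref{tails}, and may fail to when $\gamma>1$ by Theorem \ref{kuramoto}. For $0<\gamma\le1$ our counterexamples depend on time.

\appendix
\section{Girsanov transform and relative entropy}\label{app}

A function of time and of one or two paths is \emph{progressively measurable} if it is Borel and its value at time $t$ depends only on the paths up to $t$.

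The following facts about fractional Brownian motion can be found in \cite{NO} and \cite[Chapter 5]{Nua}. An $(\cF_t)$-fractional Brownian motion is a process $B_t=\int_0^tK_H(t,s)\,dW_s$, where $W$ is an $(\cF_t)$-Brownian motion. The processes $B$ and $W$ generate the same completed filtration. Put $\alpha=\frac12-H$. If $\alpha=0$, then $K_H=1$, and we let $\cK$ be the identity. If $\alpha>0$, then for suitable constants $c_H,c_H'>0$,
\begin{align*}
K_H(t,s)&=c_H\Big[(s/t)^\alpha(t-s)^{-\alpha}+\alpha s^\alpha\int_s^tv^{-\alpha-1}(v-s)^{-\alpha}dv\Big],\\
\cK u(s)&=c_H'\,s^{-\alpha}\int_0^s(s-r)^{\alpha-1}r^\alpha u_r\,dr.
\end{align*}
In both cases, for $u\in L^2([0,T];\R^d)$,
\begin{equation}\label{shift}
\int_0^tK_H(t,s)\,\cK u(s)\,ds=\int_0^tu_s\,ds.
\end{equation}
Adding the drift $u$ to $B$ thus amounts to adding the drift $\cK u$ to $W$, and the classical Girsanov theorem applies. Let $\varpi=\delta_0$ if $\alpha=0$, and $\varpi(dv)=c_H'v^{\alpha-1}dv$ otherwise. Then
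\begin{equation}\label{Kbound}
|\cK u|\le\varpi*|u|,\qquad\varpi([0,\tau])\le C\tau^{1/2-H}.
\end{equation}
Also $K_H(t,s)\ge c(t-s)^{-\alpha}$. To see this, use the first term of $K_H$ when $s\ge t/2$, and the integral over $[s,2s]$ otherwise. Hence
\begin{equation}\label{lnd}
\int_a^rK_H(r,v)^2dv\ge c(r-a)^{2H}.
\end{equation}

We use Khasminskii's lemma in the following form. Let $f\ge0$ be progressively measurable, and suppose that $\E[\int_a^{s'}f_rdr\mid\cF_a]\le\delta<1$ for all $a\in[s,s']$. Then $\E[\exp\int_s^{s'}f_rdr\mid\cF_s]\le(1-\delta)^{-1}$. This follows by expanding the exponential into ordered integrals and conditioning successively.

The relative entropy of two probability measures is $\cH(P\mid P')=\int\log\frac{dP}{dP'}\,dP$ if $P\ll P'$, and $+\infty$ otherwise. The Donsker--Varadhan inequality states that, for $F\ge0$,
\begin{equation}\label{DV}
\int F\,dP\le\cH(P\mid P')+\log\int e^F\,dP'.
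\end{equation}
Taking $F=\log(1+1/P'(G))1_G$ gives
\begin{equation}\label{sets}
P(G)\le\frac{\cH(P\mid P')+\log2}{\log(1+1/P'(G))}.
\end{equation}
Finally, let $f,f'$ be densities of $P,P'$ with respect to a common measure. The classical Hellinger bound is $\int(\sqrt f-\sqrt{f'})^2\le\min\{2,\cH(P\mid P')\}$. Writing $|f-f'|=(\sqrt f+\sqrt{f'})\,|\sqrt f-\sqrt{f'}|$ and applying the Cauchy--Schwarz inequality, we obtain for every weight $w\ge0$
\begin{equation}\label{hellinger}
\int w\,d|P-P'|\le\Big(2\int w^2\,d(P+P')\Big)^{1/2}\min\{2,\cH(P\mid P')\}^{1/2}.
\end{equation}

\end{document}
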